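\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title{Shear mode transport coefficients to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the hydrodynamic expansion of the shear mode of the five-dimensional anti-de Sitter black brane to all orders. The spectral function is an explicit infinite product of $2\times2$ matrices, which gives a closed formula for every shear transport coefficient of $\mathcal N=4$ SYM. We evaluate the terms of order $\q^{12}$ and $\q^{14}$, two orders beyond the known results. In every boundary dimension $d\ge3$ we show that the whole series involves only polynomially many constants of each weight, and we compute the terms of order $\q^6$ and $\q^8$. Finally, we prove that the $1/d$ expansion of the coefficient of $\q^{2k}$, $k\ge2$, contains only ordinary multiple zeta values and converges exactly when $d>2(k-1)$.
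\end{abstract}

\maketitle

\section{Introduction}

In a holographic plasma, transverse momentum relaxes through the lowest shear quasinormal mode of a black brane \cite{PSS}. With frequency and momentum measured in units of $2\pi T$, its dispersion relation is
\begin{equation}
\w=\sum_{k\ge1}\w_k\,\q^{2k}.
\end{equation}
The transport coefficients $\w_k$ are among the few quantities of a strongly coupled theory that can be followed to high order in gradients, and their growth controls the domain of validity of linearised hydrodynamics \cite{GKST}. We study them on the planar Schwarzschild--AdS$_{d+1}$ background
\begin{equation}
\dd s^2=r^2\left[-(1-r^{-d})\,\dd x_0^2+\dd\vec x^{\,2}\right]+\frac{\dd r^2}{r^2(1-r^{-d})},\qquad T=\frac{d}{4\pi},\qquad d\ge3 .
\end{equation}

The closest earlier work is by Arnaudo \cite{Arnaudo}, who developed the polylogarithmic method of \cite{Aminov}. He reached order $\q^{10}$ for $d=4$, one order beyond \cite{GKST}, and order $\q^6$ for $d=3$. He also showed that $\w_k$ is expressed through colored multiple zeta values of weight at most $k-1$ and level $N$, where $N=d$ for odd $d$ and $N=d/2$ for even $d$. His method needs a new basis of functions at each order, and he left open how it connects to the large $d$ expansion.

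For general $d$, the series was known in closed form through $\q^4$ \cite{Natsuume,Bhatt}, and its large $d$ expansion through $1/d^4$ \cite{EST}. Grozdanov, Lemut and Pedraza \cite{GLP} resummed the leading large $d$ correction and estimated several further terms numerically. They raised the possibility of a mirror symmetry among these terms, and expected the $1/d$ series of each coefficient to converge and to be usable for all $d\ge3$.

We obtain four results.
\begin{enumerate}
\item For $d=4$ we give a closed formula for every $\w_k$, Eqs.~\eqref{words} and \eqref{lagrange}. We evaluate $\w_6$ and $\w_7$ in terms of classical polylogarithms, Eqs.~\eqref{w6} and \eqref{w7}.
\item For every $d$, the number of constants of weight $w$ needed for the \emph{entire} series is bounded by a polynomial in $w$. For $d=4$ the bound is quadratic.
\item We compute $\w_3$ and $\w_4$ for arbitrary $d$, Eqs.~\eqref{l3} and \eqref{l4}, and reduce $\w_4$ to classical constants for $d=3$, Eq.~\eqref{M2}.
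\item The $1/d$ series of $\w_k$ has ordinary multiple zeta values as coefficients, and for $k\ge2$ it converges if and only if $d>2(k-1)$. The mirror symmetry fails at order $1/d^5$.
\end{enumerate}

Our tools come from several sources. Passing to a first-order system with logarithmic singularities and small residues is the canonical-form strategy for Feynman integrals \cite{Henn}; see \cite{PS} for its relation to associators. Frobenius recurrences give Heun connection coefficients in \cite{LN} and quasinormal frequencies in \cite{Starinets,AARS}. Riccati equations for holographic response functions are familiar from \cite{IL}.

\section{The five-dimensional black brane}

Set $d=4$, $z=r^{-2}$, $f=1-z^2$, and
\begin{equation}
\nu=i\w,\qquad p=\q^2/2 .
\end{equation}
If $\psi$ is the wave function of \cite{Arnaudo}, the shear equation for $\Pi=f^{-\nu/2}\psi$ reads
\begin{equation}\label{ode}
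(z^2f\,\Pi')'=z\left(2p+\frac{\nu^2}{f}\right)\Pi .
\end{equation}
A quasinormal mode is a solution that is regular at $z=0$ and has $(1-z)^{\nu/2}\Pi$ regular at $z=1$.

\subsection{The spectral function as a matrix product}

Define
\begin{equation}
c=\frac{\nu^2-2p^3}{1+p^2},\qquad \alpha=p+c,\qquad b=2p+c,
\end{equation}
and introduce the variables
\begin{equation}\label{gauge}
\Phi_2=\frac{z^2f\,\Pi'-(pz^2+p^2z)\Pi}{1+p^2},\qquad \Phi_1=\Pi+\frac{\Phi_2}{z}.
\end{equation}
The definition of $\Phi_2$ and Eq.~\eqref{ode} give, respectively,
\begin{equation}
f\Pi'=\Big(p+\frac{p^2}{z}\Big)\Pi+\frac{1+p^2}{z^2}\Phi_2,\qquad
f\Phi_2'=(cz-p^2)\Pi-\Big(p+\frac{p^2}{z}\Big)\Phi_2 .
\end{equation}
When $\Pi$ is eliminated, all double poles cancel:
\begin{equation}\label{fuchs}
f\,\Phi'=\begin{pmatrix}\alpha&1-b/z\\ cz-p^2&-\alpha\end{pmatrix}\Phi .
\end{equation}
Any solution of \eqref{ode} behaves as $\Pi=C/z+O(\log z)$ near the boundary, and then \eqref{gauge} gives $\Phi_2\to-C$. The boundary condition is therefore $\Phi_2|_{z=0}=0$.

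We now use $t=(1-z)/(1+z)$, which places the horizon at $t=0$ and the boundary at $t=1$. Since $f\partial_z=-2t\partial_t$,
\begin{equation}\label{tsys}
-2t\,\partial_t\Phi=\left[M-\frac{2bt}{1-t}\begin{pmatrix}0&1\\0&0\end{pmatrix}-\frac{2ct}{1+t}\begin{pmatrix}0&0\\1&0\end{pmatrix}\right]\Phi,\qquad
M=\begin{pmatrix}\alpha&1-b\\c-p^2&-\alpha\end{pmatrix},
\end{equation}
where $M^2=\nu^2$. The ingoing solution is $\Phi=t^{-\nu/2}\sum_{n\ge0}(\xi_n,\chi_n)^{\mathsf T}t^n$, with
\begin{equation}
\xi_0=1+\nu-p,\qquad \chi_0=\nu-p-p^2 .
\end{equation}
In terms of the partial sums $S_n=\sum_{m\le n}\chi_m$ and $A_n=\sum_{m\le n}(-1)^m\xi_m$, Eq.~\eqref{tsys} states that
\begin{equation}
(\nu-2n-M)\begin{pmatrix}\xi_n\\ \chi_n\end{pmatrix}=\begin{pmatrix}-2b\,S_{n-1}\\ 2c(-1)^nA_{n-1}\end{pmatrix}.
\end{equation}
The inverse of the matrix on the left is $(\nu-2n+M)/[4n(n-\nu)]$. Hence $(S_n,A_n)^{\mathsf T}=(1+T_n)(S_{n-1},A_{n-1})^{\mathsf T}$, with
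\begin{equation}
T_n=\frac{1}{2n(n-\nu)}\begin{pmatrix}b(p^2-c)&-(-1)^nc\,(2n-\nu+\alpha)\\ (-1)^nb\,(2n-\nu-\alpha)&c(1-b)\end{pmatrix}.
\end{equation}

The $1/n$ part of $T_n$ alternates in sign, so $(1+T_{n+1})(1+T_n)=1+O(n^{-2})$. It follows that
\begin{equation}\label{product}
F(\nu,p)=\lim_{n\to\infty}\,(1,0)\,(1+T_n)\cdots(1+T_1)\begin{pmatrix}\nu-p-p^2\\1+\nu-p\end{pmatrix}
\end{equation}
converges locally uniformly for $p^2\ne-1$ and $\nu\notin\mathbb Z_{>0}$. By Abel's theorem, $F=\Phi_2|_{t=1}$. In this domain, therefore, \emph{the shear quasinormal modes are exactly the zeros of $F$.}

To expand $F$, we use the alternating multiple zeta values
\begin{equation}
\zeta(s_1,\dots,s_r)=\sum_{n_1>\dots>n_r\ge1}\ \prod_{i=1}^r\frac{(\pm1)^{n_i}}{n_i^{s_i}},
\end{equation}
where the minus sign is taken when $s_i$ carries a bar. The weight is $\sum_i s_i$. For $|\nu|<1$ we have $T_n=\sum_{s\ge2}\mathsf T_s\,n^{-s}+(-1)^n\sum_{s\ge1}\mathsf T_{\bar s}\,n^{-s}$, where, for $s\ge2$,
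\begin{equation}
\mathsf T_{\bar1}=\begin{pmatrix}0&-c\\b&0\end{pmatrix},\quad
\mathsf T_{s}=\frac{\nu^{s-2}}2\begin{pmatrix}b(p^2-c)&0\\0&c(1-b)\end{pmatrix},\quad
\mathsf T_{\bar s}=\frac{\nu^{s-2}}2\begin{pmatrix}0&-c(\nu+\alpha)\\b(\nu-\alpha)&0\end{pmatrix}.
\end{equation}
Locally uniform convergence allows us to take Taylor coefficients before the limit in \eqref{product}. The Taylor series of $F$ at the origin is thus
\begin{equation}\label{words}
F=\sum_{r\ge0}\ \sum_{s_i\in\{\bar1,2,\bar2,3,\bar3,\dots\}}\zeta(s_1,\dots,s_r)\,(1,0)\,\mathsf T_{s_1}\cdots\mathsf T_{s_r}\begin{pmatrix}\nu-p-p^2\\1+\nu-p\end{pmatrix},
\end{equation}
with $\zeta=1$ for $r=0$. No divergent sum occurs, because there is no unbarred index $1$.

Here $c$ has degree at least two in $(\nu,p)$, while $b$ and $\alpha$ have degree at least one. By induction, a product of matrices of total weight $w$ sends the initial vector to a vector whose components have degrees at least $w+1$ and $w$. Each Taylor coefficient of $F$ is therefore a finite sum, and $F=\nu-p+\dots$.

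If $G$ is analytic and $G(0,0)=\partial_\nu G(0,0)=0$, the solution of $\nu=G(\nu,p)$ is $\sum_{m\ge1}m^{-1}[\nu^{m-1}]G^m$, where brackets extract a coefficient \cite{Sokal}. Taking $G=\nu-F$ gives
\begin{equation}\label{lagrange}
\boxed{\ \w_k=-\frac{i}{2^k}\sum_{m=1}^{2k-1}\frac1m\,[\nu^{m-1}p^k]\,(\nu-F)^m\ }.
\end{equation}
The sum stops at $2k-1$ because every monomial of $\nu-F$ is divisible by $p$ or by $\nu^2$. Only terms of weight at most $k-1$ in \eqref{words} contribute.

\subsection{The coefficients through order $\q^{14}$}

The sums in \eqref{lagrange} occur only in special combinations, which we now isolate. On the hydrodynamic branch, $\nu=p+O(p^2)$ and $c=p^2+O(p^3)$. By \eqref{fuchs}, the ratio $y=\Phi_2/\Phi_1$ is $O(p^2)$, and at every order in $p$ it is regular at both ends. Write $y=y_0+c\,g(t)$ with $y_0=\chi_0/\xi_0$, so that $g(0)=0$. The boundary condition becomes $y_0=-c\,g(1)$.

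The Riccati form of \eqref{tsys} is
\begin{equation}
-2t\,\partial_ty=c-p^2-2\alpha y-(1-b)y^2-\frac{2ct}{1+t}+\frac{2bt}{1-t}\,y^2 .
\end{equation}
Its right side vanishes at $t=0$, $y=y_0$, and $\alpha+(1-b)y_0=\nu$. With $\mu=c(1-b)/2$ and $\beta=bc$, it follows that
\begin{equation}\label{riccati}
g(t)=\log(1+t)+\int_0^t\left[\frac{\nu g(t')+\mu g(t')^2}{t'}-\beta\,\frac{(g(t')-g(1))^2}{1-t'}\right]\dd t' .
\end{equation}

Regard $\nu,\mu,\beta$ as independent. Then \eqref{riccati} determines $g$ uniquely as a power series, and all its integrals converge. Set
\begin{equation}
\Y(\nu,\mu,\beta)=-g(1)=\sum_{i,j,l\ge0}\Y_{ijl}\,\nu^i\mu^j\beta^l .
\end{equation}
Each iteration of \eqref{riccati} adds one integration against $\dd t/t$ or $\dd t/(1-t)$. By induction, $\Y_{ijl}$ is a combination of alternating multiple zeta values of the single weight $1+i+2j+2l$.

In terms of $\theta=y_0/(1-y_0)$, the dispersion relation is
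\begin{equation}\label{theta}
\theta=(1+\theta)\,c\,\Y(\nu,\mu,\beta),\qquad \nu=p+p^2+(1+p^2)\theta,\qquad c=p^2+2p(1+p)\theta+(1+p^2)\theta^2 .
\end{equation}
The quantities $\nu,\mu,\beta$ have orders $p,p^2,p^3$. Thus $i\w_k$ is a polynomial with rational coefficients in the $\Y_{ijl}$ with $i+2j+3l\le k-2$. In particular, \emph{the entire series requires at most $\binom{\lfloor(w-1)/2\rfloor+2}{2}$ constants of weight $w$.}

We write $L=\log2$, $\zeta_n=\zeta(n)$, $W=\zeta(\bar5,1)$, and
\begin{align}
U&=\zeta(\bar3,1)=2\Li_4(\tfrac12)+\tfrac1{12}L^4-\tfrac12\zeta_2L^2+\tfrac74\zeta_3L-\tfrac{15}8\zeta_4,\label{U}\\
V&=\zeta(\bar3,1,1)=-2\Li_5(\tfrac12)-2L\Li_4(\tfrac12)-\tfrac1{15}L^5+\tfrac13\zeta_2L^3-\tfrac78\zeta_3L^2+\tfrac12\zeta_2\zeta_3+\tfrac{33}{32}\zeta_5 .\label{V}
\end{align}
Appendix~\ref{appA} shows that
\begin{align}
\Y={}&-L-\tfrac12\zeta_2\nu-\tfrac34\zeta_3\nu^2-\tfrac78\zeta_4\nu^3-\tfrac{15}{16}\zeta_5\nu^4-\tfrac{31}{32}\zeta_6\nu^5\nonumber\\
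&-\mu\left[\tfrac14\zeta_3+\nu\big(2U+\tfrac58\zeta_4\big)+\nu^2\big(\tfrac74\zeta_2\zeta_3-\tfrac{29}{16}\zeta_5\big)+\nu^3\big(2W+\tfrac{49}{32}\zeta_6+\tfrac9{16}\zeta_3^2\big)\right]\nonumber\\
&+\mu^2\left[4V-2\zeta_2\zeta_3+\tfrac{59}{16}\zeta_5+\nu\big(4W-2\zeta_2U-\tfrac{31}{16}\zeta_3^2+\tfrac{71}{32}\zeta_6\big)\right]\nonumber\\
&+\beta\left[\tfrac14\zeta_3-\tfrac13L^3+\nu\big(2U+\tfrac98\zeta_4-\tfrac14\zeta_3L-\tfrac12\zeta_2L^2\big)\right]\nonumber\\
&+\beta\nu^2\left[-8V-2LU-\tfrac{119}{16}\zeta_5+\tfrac{45}8\zeta_2\zeta_3-\tfrac54\zeta_4L-\tfrac34\zeta_3L^2\right]\nonumber\\
&+\beta\mu\left[-8V-7\zeta_5+4\zeta_2\zeta_3-\tfrac12\zeta_3L^2\right]+O(p^6).\label{Y}
\end{align}
Iterating \eqref{theta} gives first
\begin{align}
\w_1&=-\tfrac i2,\qquad \w_2=-\tfrac i4(1-L),\qquad \w_3=-\tfrac i8\big(2L^2-\tfrac12\zeta_2\big),\\
\w_4&=-\tfrac i{16}\big(-\tfrac78\zeta_3+\tfrac52\zeta_2L-5L^3+3L^2-\tfrac12\zeta_2-L\big),\\
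\w_5&=-\tfrac i{32}\big(-U+\tfrac{11}{16}\zeta_4+\tfrac{21}4\zeta_3L-\tfrac{21}2\zeta_2L^2+14L^4-\tfrac34\zeta_3+5\zeta_2L-\tfrac{44}3L^3+2L^2-\tfrac12\zeta_2\big),
\end{align}
which are the five coefficients of \cite{Arnaudo}. The next two are new:
\begin{align}
\w_6=-\frac i{64}\Big\{&V+7LU+\tfrac{57}{64}\zeta_5+\tfrac{27}{16}\zeta_2\zeta_3-\tfrac{147}{16}\zeta_4L-\tfrac{49}2\zeta_3L^2+42\zeta_2L^3-42L^5\nonumber\\
&+5U+\tfrac{79}{16}\zeta_4+8\zeta_3L-34\zeta_2L^2+62L^4-\tfrac54\zeta_3+6\zeta_2L-\tfrac{52}3L^3+3L^2-\tfrac12\zeta_2\Big\},\label{w6}\\[4pt]
\w_7=-\frac i{128}\Big\{&-8LV+\tfrac72\zeta_2U-36L^2U+\tfrac{73}{128}\zeta_6+\tfrac{147}{64}\zeta_3^2-\tfrac{57}8\zeta_5L-\tfrac{41}2\zeta_2\zeta_3L\nonumber\\
&+\tfrac{279}4\zeta_4L^2+105\zeta_3L^3-165\zeta_2L^4+132L^6\nonumber\\
&-28V-32LU-\tfrac{469}{16}\zeta_5+\tfrac{49}2\zeta_2\zeta_3-61\zeta_4L-63\zeta_3L^2+\tfrac{580}3\zeta_2L^3-\tfrac{752}3L^5\nonumber\\
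&+8U+8\zeta_4+9\zeta_3L-54\zeta_2L^2+112L^4-\tfrac34\zeta_3+5\zeta_2L-\tfrac{44}3L^3\Big\}.\label{w7}
\end{align}
Their values are $\w_6\approx5.1133\times10^{-5}\,i$ and $\w_7\approx8.7138\times10^{-5}\,i$, so the first change of sign occurs at order $\q^{12}$. The constant $W$ cancels in $\w_7$, and neither $\zeta(\bar5,1)$ nor $\Li_6(1/2)$ is needed at this order.

\section{General dimension}

Set $u=r^{-d}$, $\eps=2/d$, $\lambda=i\w/2$ and $\kappa=\q^2/4$. The shear equation \cite{KSS} for $\Pi\propto r^{d+1}\partial_r(h_{01}/r^2)$, in radial gauge, is equivalent to
\begin{equation}\label{gen}
\partial_u\Pi=\frac{u^{\eps-2}}{1-u}\,P,\qquad \partial_uP=\left(\kappa+\frac{\lambda^2}{1-u}\right)\Pi .
\end{equation}
We impose $\Pi(0)=1$ and $P(0)=0$, and require $(1-u)^\lambda\Pi$ to be regular at $u=1$ at each order in $\kappa$. Writing $\lambda=\sum_k\lambda_k\kappa^k$, we have $\w_k=-2i\lambda_k/4^k$.

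\subsection{The constants that can appear}

Put $u=x^N$, so that $u^\eps$ equals $x$ or $x^2$. Substituting $\lambda=\kappa\tau$ and $P=\kappa(Q+u\Pi)$ in \eqref{gen} gives
\begin{equation}
\dd\Pi=\kappa\,u^{\eps-2}(Q+u\Pi)\frac{\dd u}{1-u},\qquad
\dd Q=\kappa\left[\tau^2\Pi-u^{\eps-1}(Q+u\Pi)\right]\frac{\dd u}{1-u}.
\end{equation}
This has the form $\dd\Psi=\kappa\,\Omega\Psi$ with $\Psi=(\Pi,Q)^{\mathsf T}$. The entries of $\Omega$ lie in $\mathcal E=\mathcal R\,\dd x/(1-x^N)$, where $\mathcal R=\mathbb Q[\tau,x,x^{-1}]$. By partial fractions, each element of $\mathcal E$ is the differential of an element of $\mathcal R$ plus a $\mathbb Q[\tau]$-linear combination of the logarithmic forms
\begin{equation}
\omega_0=\frac{\dd x}x,\qquad \omega_j=\frac{x^{j-1}\dd x}{1-x^N},\quad j=1,\dots,N .
\end{equation}

We seek $G=1+\sum_{n\ge1}\kappa^nG_n$ and $B=\sum_{n\ge1}\kappa^nB_n$ with $\dd G=\kappa\Omega G-GB$, where $G_n$ has entries in $\mathcal R$ and $B_n$ is logarithmic. At order $\kappa^n$ this requires
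\begin{equation}
\dd G_n+B_n=\Omega G_{n-1}-\sum_{m=1}^{n-1}G_mB_{n-m}.
\end{equation}
The right side has entries in $\mathcal E$, so the decomposition above solves the equation at every order.

Write $B=\sum_jB^{(j)}\omega_j$. The solution regular at the boundary is then
\begin{equation}\label{chen}
\Psi=G(x)\,\mathcal I(x)\,\Psi_0,\qquad
\mathcal I(x)=\sum_{w\ge0}\ \sum_{j_1,\dots,j_w}B^{(j_1)}\cdots B^{(j_w)}\int_0^x\omega_{j_1}\cdots\omega_{j_w},
\end{equation}
with the usual regularisation $\int_0^x\omega_0=\log x$. The expansions of $\Psi$, $G$ and $\mathcal I$ in $x$ and $\log x$ have coefficients in $\mathbb Q[\tau]$ at each order in $\kappa$. The same therefore holds for the constant vector $\Psi_0=(1,0)^{\mathsf T}+O(\kappa)$.

For an ingoing solution, $P-\lambda\Pi$ tends to zero at the horizon at each order in $\kappa$. Since $G$ is regular there,
\begin{equation}\label{cond}
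(1-\tau,\,1)\,G(1)\,\mathcal I(1)\,\Psi_0=0,
\end{equation}
where $\mathcal I(1)$ is defined by discarding positive powers of $\log(1-x)$.

Now treat the $4N+4$ entries of the matrices $B^{(j)}$ as commuting variables. The weight $w$ part of each entry of $\mathcal I(1)$ is a homogeneous polynomial of degree $w$ in them. Let $\mathcal C_w$ be the set of coefficients of these four polynomials. Its elements are $\mathbb Q(e^{2\pi i/N})$-linear combinations of colored multiple zeta values of level $N$ and weight $w$, and
\begin{equation}\label{count}
|\mathcal C_w|\le4\binom{w+4N+3}{4N+3}.
\end{equation}

Because $B=O(\kappa)$, Eq.~\eqref{cond} reads $\tau=1+\sum_{n\ge1}\kappa^nF_n(\tau)$. Each $F_n$ is a polynomial whose coefficients lie in the rational span of $1,\mathcal C_1,\dots,\mathcal C_n$. Solving for $\tau$ by iteration, we conclude that \emph{$i\w_k$ is a polynomial with rational coefficients and total weight at most $k-1$ in the elements of the sets $\mathcal C_w$. These sets do not depend on $k$, and their size is polynomial in $w$.}

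The product $\prod_w(1-X^w)^{-|\mathcal C_w|}$ converges for $|X|<1$, so the number of monomials of total weight $w$ is $e^{o(w)}$. In contrast, the dimension of the space of multiple zeta values is conjectured to grow exponentially with the weight, already at levels one and two \cite{Broadhurst,BBV}. If those conjectures hold, the transport coefficients of all orders together draw on an exponentially small part of the space allowed by \cite{Arnaudo}.

\subsection{The terms of order $\q^6$ and $\q^8$}

The ratio $\rho=P/(u\Pi)$ obeys $\partial_u(u\rho)=\kappa+(\lambda^2-u^\eps\rho^2)/(1-u)$, and the ingoing condition gives $\rho(1)=\lambda$. The coefficients of $\rho=\sum_k\rho_k\kappa^k$ thus satisfy
\begin{equation}\label{rec}
\rho_1=1,\qquad u\rho_k(u)=\sum_{i+j=k}\int_0^u\frac{\lambda_i\lambda_j-t^\eps\rho_i(t)\rho_j(t)}{1-t}\,\dd t\quad(k\ge2),\qquad \lambda_k=\rho_k(1).
\end{equation}
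Here the dimension enters only through $t^\eps$, and it need not be an integer.

Let $m=-\log(1-u)$ and $v=u^\eps$, and let integrals without limits run over $0<u<1$. Define
\begin{equation}
\sigma=u\rho_2=\sum_{n\ge1}\left(\frac{u^n}{n}-\frac{u^{n+\eps}}{n+\eps}\right),\qquad
J_n(s)=\frac1{n!}\int m^n(1-u^s)\,\dd m .
\end{equation}
Euler's beta integral expresses $J_n$ through the polygamma combinations $H^{(j)}(s)=\sum_{n\ge1}[n^{-j}-(n+s)^{-j}]$, with $H=H^{(1)}$:
\begin{equation}
J_0=H,\qquad J_1=\tfrac12\big(H^2+H^{(2)}\big),\qquad J_2=\tfrac16\big(H^3+3HH^{(2)}+2H^{(3)}\big).
\end{equation}
An omitted argument is $\eps$. We also need
\begin{gather}
\Delta_n=2J_n(\eps)-J_n(2\eps),\qquad \Delta_*=3H(\eps)-3H(2\eps)+H(3\eps),\\
I_2=\int(1-v)\,\sigma\,\dd\sigma,\qquad I_3=\int(H-\sigma)^2\,\dd m .
\end{gather}
The recursion gives the known value $\lambda_2=H$. As shown in Appendix~\ref{appB}, it continues with
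\begin{align}
\lambda_3&=H^2+2J_1-\frac{2\Delta_0}\eps,\label{l3}\\
\lambda_4&=H^3+6HJ_1+4J_2+I_3-\frac4\eps\left(H^2+H\Delta_0+\Delta_1\right)+\frac{(2-3\eps)\Delta_*}{\eps^2(1-\eps)}+\frac{2I_2}{\eps(1-\eps)} .\label{l4}
\end{align}

\subsection{The large $d$ expansion}

At $\eps=0$, Eq.~\eqref{rec} gives $\rho=\kappa$, so all coefficients beyond the first vanish. To control the expansion around this point, fix $k\ge2$ and let $\eps$ be complex.

We claim that, for $\operatorname{Re}\eps>-1/(k-1)$, the function $\rho_k$ is holomorphic in $\eps$ and in $|u-1|<1$, and that for $0<u<1$ it has the form
\begin{equation}
\rho_k(u)=\sum_{j=0}^{k-1}u^{j\eps}\varphi_{k,j}(u),\qquad \varphi_{k,j}\ \text{holomorphic in }|u|<1 .
\end{equation}
This follows by induction from \eqref{rec}. The numerator of the integrand vanishes at $t=1$. Near $t=0$ the integrand is a series in the powers $t^{n+j\eps}$ with $n\ge0$ and $j\le k-1$, and integration introduces only the denominators $1+n+j\eps$.

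In a neighbourhood of the closed disc $|\eps|\le1/(k-1)$, all lower orders are holomorphic, and the only new denominator that can vanish is $1+(k-1)\eps$. Consequently $\lambda_k-e_k$ is holomorphic there, where $e_k=\varphi_{k,k-1}(0)$ obeys
\begin{equation}
e_1=1,\qquad \big[1+(k-1)\eps\big]\,e_k=-\sum_{i+j=k}e_ie_j .
\end{equation}
At $\eps=-1/(k-1)$, this recursion shows that $e_i$ has the sign $(-1)^{i-1}$ for every $i<k$. All terms on the right therefore have the same sign, and their sum is nonzero.

Thus $\lambda_k$ has a simple pole at $d=-2(k-1)$, and no other singularity in the closed disc. Its Taylor series in $\eps$ has radius exactly $1/(k-1)$, and on the boundary circle its terms do not tend to zero. Hence \emph{the $1/d$ series of $\w_k$ converges if and only if $d>2(k-1)$.} For $d=3$ and $d=4$ it diverges for every $k\ge3$, although $\w_k$ itself is analytic for all $d>0$.

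We next identify the Taylor coefficients. Consider products of an ordinary multiple zeta value with an iterated integral of $\dd u/u$ and $\dd u/(1-u)$ based at $0$. Let $\mathcal H_w$ be the $\mathbb Q[1/u]$-span of such products of total weight at most $w$. The shuffle product gives $\mathcal H_w\mathcal H_{w'}\subset\mathcal H_{w+w'}$. Partial fractions and integration by parts show that each element of $\mathcal H_w/(1-u)$ has a primitive in $\mathcal H_{w+1}$. If the integrand is integrable at $0$, the primitive vanishing there lies in the same space.

Since $t^\eps=\sum_n\eps^n\log^nt/n!$, induction in \eqref{rec} gives $[\eps^n]\rho_k\in\mathcal H_{n+k-1}$. Evaluating at $u=1$, we find that \emph{$[\eps^n]\lambda_k$ is a rational combination of ordinary multiple zeta values of weight at most $n+k-1$.} No roots of unity survive at any order in $1/d$.

As an application, insert the small $\eps$ values of $I_2$ and $I_3$ from Appendix~\ref{appB} in \eqref{l3} and \eqref{l4}:
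\begin{align}
\lambda_3&=-2\zeta_3\eps+14\zeta_4\eps^2-(4\zeta_2\zeta_3+24\zeta_5)\eps^3+(2\zeta_3^2+62\zeta_6)\eps^4+\dots,\\
\lambda_4&=4\zeta_4\eps-(6\zeta_4+12\zeta_2\zeta_3+33\zeta_5)\eps^2+\dots .
\end{align}
The coefficients used in \cite{GLP} are $c_{n,j}=2^{n-j+1}[\eps^{n-j+1}]\lambda_j$. For $n\le4$ our values agree with \cite{EST}. Beyond that order we obtain
\begin{equation}
c_{5,3}=-32\zeta_2\zeta_3-192\zeta_5,\qquad c_{6,3}=32\zeta_3^2+992\zeta_6,\qquad c_{5,4}=-24\zeta_4-48\zeta_2\zeta_3-132\zeta_5 .
\end{equation}
The first two reproduce the numerical values $-15.814\times16\zeta_5$ and $32.420\times32\zeta_6$ of \cite{GLP}. The third is approximately $-15.536\times16\zeta_5$, close to their Pad\'e estimate of $-15.548\times16\zeta_5$. In particular $c_{5,4}\ne c_{5,3}$, which rules out the mirror symmetry $c_{n+1,n}=c_{n+1,3}$ considered there.

\subsection{The four-dimensional black brane}

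For $d=3$, set
\begin{equation}
a=\frac\pi{\sqrt3},\qquad \delta=\frac{a-3\log3}6,\qquad C=\sqrt3\,\mathrm{Cl}_2(\pi/3),
\end{equation}
where $\mathrm{Cl}_2(\vartheta)=\sum_{n\ge1}\sin(n\vartheta)/n^2$. With the values computed in Appendix~\ref{appB}, Eqs.~\eqref{l3} and \eqref{l4} become
\begin{align}
\w_3&=-\frac i{32}\left[9+9\delta-3a+18\delta^2-\tfrac32a^2+2C\right],\\
\w_4&=-\frac i{128}\left[108\delta^2-9a\delta-6a^2+6C+135\delta^3-\tfrac{45}2a^2\delta+\tfrac{13}6a^3+(30\delta-2a)C-8\zeta_3\right].\label{M2}
\end{align}
The first line, $\w_3\approx-0.031713\,i$, is the coefficient found in \cite{Arnaudo}, with its double polylogarithms reduced to one Clausen value. The second, $\w_4\approx-0.012406\,i$, is the next order for the M2-brane.

\section{Discussion}

For $\mathcal N=4$ SYM, the shear expansion no longer requires solving for wave functions: each coefficient follows from multiplying the explicit matrices in \eqref{words}. For other $d$ we have the recursion \eqref{rec} and the bound \eqref{count}, but not an explicit counterpart of \eqref{product}. Finding one would require the transformation $G$ in closed form. The bound \eqref{count} is far from optimal, as the quadratic count for $d=4$ shows.

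Equation \eqref{rec} also answers the question about large $d$ raised in \cite{Arnaudo}. The roots of unity arise only when $u^{2/d}$ is made rational by a change of variable. Expanding this factor instead leaves three singular points and ordinary multiple zeta values. The expansion is not uniform in the order of gradients, because the poles at $\eps=-1/(k-1)$ accumulate at $\eps=0$.

Our results concern the shear sector only. It would be useful to know whether the sound equation admits a transformation as simple as \eqref{gauge}. We also have no structural explanation for the cancellation of $\zeta(\bar5,1)$ in $\w_7$.

\appendix

\section{Sums and identities for $d=4$}\label{appA}

We take as input Eqs.~\eqref{U} and \eqref{V} and the following known reductions. Alternating sums are tabulated through weight twelve in \cite{BBV}; see also \cite{Broadhurst,FS}.
\begin{gather*}
\zeta(\bar1)=-L,\qquad \zeta(\bar n)=-(1-2^{1-n})\zeta_n,\qquad \zeta(\bar2,1)=\tfrac18\zeta_3,\qquad \zeta(\bar2,1,1)=\tfrac12U-\tfrac1{16}\zeta_4,\\
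\zeta(\bar4,1)=\tfrac12\zeta_2\zeta_3-\tfrac{29}{32}\zeta_5,\qquad \zeta(\bar3,2)=\tfrac{41}{32}\zeta_5-\tfrac58\zeta_2\zeta_3,\qquad
\zeta(\bar2,2,1)=-2V-\tfrac12\zeta_2\zeta_3+\tfrac{59}{64}\zeta_5,\\
\zeta(\bar2,1,1,1)=\tfrac12V-\tfrac14\zeta_2\zeta_3+\tfrac{31}{64}\zeta_5,\qquad
\zeta(\bar2,2,2)=4W+\zeta_2U+\tfrac{319}{128}\zeta_6-\tfrac{31}{16}\zeta_3^2 .
\end{gather*}
Every sum needed below is a value at $x=-1$ of $\Li_{s_1,\dots,s_r}(x)=\sum_{n_1>\dots>n_r\ge1}x^{n_1}\prod_in_i^{-s_i}$. The required combinations reduce to this list by the shuffle relations of these functions. For example,
\begin{equation*}
\zeta(\bar2,2)=\tfrac5{16}\zeta_4-2U,\qquad \zeta(\bar2,3)=\tfrac{51}{32}\zeta_5-\tfrac34\zeta_2\zeta_3,\qquad
\zeta(\bar2,1,2)=\tfrac{23}{16}\zeta_2\zeta_3-\tfrac{177}{64}\zeta_5 .
\end{equation*}

\emph{Terms without $\beta$.} Write $g=g_0+\mu g_1+\mu^2g_2+\dots$ and $h_n=\sum_{j\le n}1/(j-\nu)$. Equation \eqref{riccati} gives
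\begin{equation}
g_0=-\sum_{n\ge1}\frac{(-t)^n}{n-\nu},\qquad g_1=2\sum_{n\ge2}\frac{(-t)^n\,h_{n-1}}{(n-\nu)(n-2\nu)},\qquad g_2(1)=2\int_0^1t^{-\nu-1}g_0g_1\,\dd t .
\end{equation}
Expanding $g_0(1)$ and $g_1(1)$ in $\nu$ gives the first two lines of \eqref{Y}. At weight six one uses
\begin{equation*}
15W+7\zeta(\bar4,2)+3\zeta(\bar3,3)+\zeta(\bar2,4)=W+\zeta(\bar2)\zeta(\bar4)+\tfrac12\zeta(\bar3)^2 .
\end{equation*}
Shuffling the product $g_0g_1$ gives the third line, in the form
\begin{equation}
\Y_{020}=4\zeta(\bar2,2,1)+12V,\qquad \Y_{120}=\zeta(\bar2,2,2)+\zeta(\bar2)\left[8U+\zeta(\bar2,2)\right].
\end{equation}

\emph{Terms linear in $\beta$.} Linearising \eqref{riccati} around its solution $g$ at $\beta=0$ yields
\begin{equation}\label{lin}
[\beta]\,\Y=\int_0^1t^{-\nu}\exp\left(2\mu\int_t^1g\,\frac{\dd t'}{t'}\right)\frac{(g(t)-g(1))^2}{1-t}\,\dd t .
\end{equation}
For $\mu=0$ we use $\int_0^1t^{-\nu}(1-t^j)(1-t^n)\,\dd t/(1-t)=h_j+h_n-h_{j+n}$. The result is $-2g_0(1)\Sigma_1-2\Sigma_2$, where
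\begin{align*}
\Sigma_1=\sum_{n\ge1}\frac{(-1)^nh_n}{n-\nu}={}&\tfrac12(L^2-\zeta_2)+\nu\big(\tfrac12\zeta_2L-\tfrac{13}8\zeta_3\big)+\nu^2\big(\tfrac34\zeta_3L-U-\tfrac{21}8\zeta_4\big)+\dots,\\
\Sigma_2=\sum_{n\ge2}\frac{(-1)^nh_{n-1}h_n}{n-2\nu}={}&\tfrac12\zeta_2L-\tfrac13L^3-\tfrac18\zeta_3+\nu\big(\tfrac1{16}\zeta_4-U+\tfrac74\zeta_3L-\tfrac12\zeta_2L^2\big)\\
&+\nu^2\big(4V+2LU+\tfrac{119}{32}\zeta_5-\tfrac{13}8\zeta_2\zeta_3+\tfrac{21}8\zeta_4L-\tfrac34\zeta_3L^2\big)+\dots .
\end{align*}
This gives the fourth and fifth lines of \eqref{Y}.

At $\nu=0$ and first order in $\mu$, the integrand of \eqref{lin} is $[E(-t)-E(-1)]/(1-t)$, where
\begin{equation*}
E=4\big(\Li_{1,1,2}+\Li_{1,2,1}\big)+4L\big(\Li_{1,2}+\Li_{2,1}\big)+2L^2\Li_2+2\zeta_2\big(\Li_{1,1}+L\Li_1\big)+\tfrac12\zeta_3\Li_1 .
\end{equation*}
Define $\ell_{\mathbf s}=\int_0^1[\Li_{\mathbf s}(-1)-\Li_{\mathbf s}(-t)]\,\dd t/(1-t)$. This is the series for $\Li_{\mathbf s}(-1)$ with an extra factor $\sum_{j\le n_1}1/j$. Ordering the summation indices gives
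\begin{gather*}
\ell_1=\tfrac12(L^2-\zeta_2),\qquad \ell_2=-\tfrac58\zeta_3,\qquad \ell_{1,1}=\tfrac12\zeta_2L-\tfrac13L^3-\tfrac18\zeta_3,\\
\ell_{1,2}+\ell_{2,1}=\tfrac3{16}\zeta_4-2U+\tfrac78\zeta_3L-\tfrac14\zeta_2L^2,\\
\ell_{1,1,2}+\ell_{1,2,1}=2V+2LU+\tfrac74\zeta_5-\tfrac78\zeta_2\zeta_3-\tfrac3{16}\zeta_4L-\tfrac12\zeta_3L^2+\tfrac16\zeta_2L^3 .
\end{gather*}
Replacing each $\Li_{\mathbf s}$ in $E$ by $-\ell_{\mathbf s}$ gives the last line of \eqref{Y}.

\emph{The iteration.} Along the solution of \eqref{theta}, $\Y=\sum_jY_jp^j$, and $Y_j$ involves the coefficients of $\theta$ only through order $p^j$. The successive values are
\begin{align*}
Y_0={}&-L,\qquad Y_1=-\tfrac12\zeta_2,\qquad Y_2=-\tfrac78\zeta_3+\tfrac12\zeta_2L-\tfrac12\zeta_2,\\
Y_3={}&-U-\tfrac9{16}\zeta_4+\tfrac74\zeta_3L-\zeta_2L^2-\tfrac34\zeta_3-\tfrac23L^3,\\
Y_4={}&V+3LU+\tfrac{57}{64}\zeta_5-\tfrac1{16}\zeta_2\zeta_3+\tfrac7{16}\zeta_4L-\tfrac{35}8\zeta_3L^2+\tfrac52\zeta_2L^3\\
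&+5U+\tfrac9{16}\zeta_4-\tfrac14\zeta_3L-\tfrac52\zeta_2L^2+\tfrac43L^4-\tfrac38\zeta_3+\tfrac12\zeta_2L-\tfrac13L^3,\\
Y_5={}&-4LV+\tfrac32\zeta_2U-9L^2U+\tfrac{171}{128}\zeta_6+\tfrac{49}{64}\zeta_3^2-\tfrac{57}{16}\zeta_5L-\tfrac{19}8\zeta_2\zeta_3L+\tfrac{39}{16}\zeta_4L^2+\tfrac{49}4\zeta_3L^3-7\zeta_2L^4\\
&-28V-18LU-\tfrac{469}{16}\zeta_5+\tfrac{149}8\zeta_2\zeta_3-\tfrac{87}8\zeta_4L-\tfrac{11}2\zeta_3L^2+11\zeta_2L^3-\tfrac{10}3L^5\\
&+9U+\tfrac{37}{16}\zeta_4-\tfrac94\zeta_3L-\tfrac52\zeta_2L^2+\tfrac83L^4 .
\end{align*}
The term $Y_{k-2}$ fixes $[p^k]\theta$, and hence $\w_k=-i\,2^{-k}[p^k]\nu$.

\section{Integrals for general $d$ and for $d=3$}\label{appB}

We have $\dd\sigma=(1-v)\,\dd m$ and $\sigma(1)=H$. The differences defined in the text are $\Delta_n=\int m^n(1-v)^2\dd m$ for $n=0,1$, and $\Delta_*=\int(1-v)^3\dd m$. The function $X=(1-v)/\eps-H+\sigma$ vanishes at $u=1$ and satisfies $\dd X=(1-v/u)\,\dd m$. Equation \eqref{rec} then gives
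\begin{equation}
\dd(u\rho_3)=2(H-\sigma)\,\dd m+2\sigma\,\dd X .
\end{equation}
Integrating by parts, $\lambda_3=2J_1-2\int X\,\dd\sigma$, which is \eqref{l3}.

At the next order, $\lambda_4=\int(2\lambda_3-2v\rho_3+H^2-v\rho_2^2)\,\dd m$. One integration by parts removes $\rho_3$:
\begin{equation}
\lambda_4=4\int(m-X)\big[(H-\sigma)\,\dd m+\sigma\,\dd X\big]+\int(H^2-\sigma^2)\,\dd m+\int\sigma^2\,\dd X-\int\frac{v\sigma^2}{u^2}\,\dd u .
\end{equation}
Further integrations by parts give
\begin{align*}
\int m(H-\sigma)\,\dd m&=J_2,&\int m\sigma\,\dd X&=HJ_1-\frac{I_3}2-\frac{H^2+2\Delta_1}{2\eps},\\
\int X(H-\sigma)\,\dd m&=\frac{H^2}{2\eps}-I_3,&\int X\sigma\,\dd X&=\frac{H\Delta_0-I_2}\eps-\frac{\Delta_*}{2\eps^2}-\frac{H^3}6,\\
\int(H^2-\sigma^2)\,\dd m&=2HJ_1-I_3,&\int\sigma^2\,\dd X&=\frac{H^3}3-\frac{2I_2}\eps,\qquad
\int\frac{v\sigma^2}{u^2}\,\dd u=\frac{\Delta_*-2\eps I_2}{\eps(1-\eps)} .
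\end{align*}
Combining them gives \eqref{l4}.

For small $\eps$, $\sigma=\eps\,[\zeta_2-\Li_2(1-u)]+O(\eps^2)$. Since $I_2=\frac12\int\sigma^2\dd v$, the leading terms are
\begin{equation*}
I_2\simeq\frac{\eps^3}2\int_0^1\frac{(\zeta_2-\Li_2(t))^2}{1-t}\,\dd t=\zeta_5\,\eps^3,\qquad
I_3\simeq\eps^2\int_0^1\frac{\Li_2(t)^2}t\,\dd t=(2\zeta_2\zeta_3-3\zeta_5)\,\eps^2 .
\end{equation*}

For $d=3$, the required polygamma values are
\begin{gather*}
H(\tfrac23)=\tfrac32+3\delta,\qquad H(\tfrac43)=\tfrac{15}4+3\delta-a,\qquad H^{(3)}(\tfrac23)=\tfrac{27}8+2a^3-12\zeta_3,\\
H^{(2)}(\tfrac23)=\tfrac94-\tfrac32a^2+2C,\qquad H^{(2)}(\tfrac43)=\tfrac{153}{16}-\tfrac32a^2-2C .
\end{gather*}
With $u=x^3$ we have $\sigma=\frac32x^2+3\gamma(x)$, where $\gamma(x)=-\int_0^xt\,\dd t/(1+t+t^2)$ and $\gamma(1)=\delta$. The substitution $2x+1=\sqrt3\tan(\pi/3-\phi)$, with $0\le\phi\le\pi/6$, gives
\begin{equation*}
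\delta-\gamma=\frac\phi{\sqrt3}-\Lambda,\qquad \dd m=3\,\dd\Lambda-\cot\phi\,\dd\phi,\qquad \Lambda=\log\big[2\cos(\pi/3-\phi)\big].
\end{equation*}
It yields $\int_0^1\gamma\,\dd x/(1+x+x^2)=C/9+a\delta/3-a^2/36$. Integration by parts then gives
\begin{align}
I_2&=-\tfrac{141}{16}-9\delta+\tfrac{15}4a+\tfrac92\delta^2+3a\delta-\tfrac14a^2+C,\\
I_3&=\tfrac{81}{16}+\tfrac{27}4\delta-\tfrac94a+\tfrac{27}2\delta^2+9\int(\delta-\gamma)^2\,\dd m .
\end{align}

It remains to evaluate the last integral. Put $Z=\Li_{2,1}(e^{-2\pi i/3})$. Taking $1-e^{\Lambda+i\phi}$ as the integration variable shows that
\begin{equation*}
\int_0^{\pi/6}(\Lambda+i\phi)^2(\cot\phi+i)\,\dd\phi=2Z .
\end{equation*}
The real and imaginary parts of this identity eliminate $\int\Lambda^2\cot\phi\,\dd\phi$ and $\int\phi\Lambda\cot\phi\,\dd\phi$, leaving
\begin{equation*}
\int(\delta-\gamma)^2\dd m=\delta^3+2\operatorname{Re}Z-\tfrac2{\sqrt3}\operatorname{Im}Z+\int_0^{\pi/6}\left[\tfrac43\phi^2\cot\phi+4\phi\Lambda-\tfrac2{\sqrt3}(\Lambda^2+\phi^2)\right]\dd\phi .
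\end{equation*}
These are standard log-sine integrals \cite{Lewin}:
\begin{gather*}
2\operatorname{Re}Z=\frac{5\zeta_3-2aC}9,\qquad \int_0^{\pi/6}\phi^2\cot\phi\,\dd\phi=\frac{aC-2\zeta_3}6,\\
\int_0^{\pi/6}\phi\Lambda\,\dd\phi=\frac{7\zeta_3-2aC}{36},\qquad \int_0^{\pi/6}\Lambda^2\,\dd\phi=\frac{5\pi^3}{648}-\operatorname{Im}Z .
\end{gather*}
The constant $\operatorname{Im}Z$ cancels, and $\int(\delta-\gamma)^2\dd m=\delta^3+\frac89\zeta_3-\frac29aC-\frac1{18}a^3$. Substitution in \eqref{l4} gives \eqref{M2}.

\end{document}
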